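\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\fu}{\mathsf{u}}
\newcommand{\fv}{\mathsf{v}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Unambiguisability of Min-Plus Automata\\ over Ordered Groups: A Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

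\begin{document}
\maketitle

\begin{abstract}
Unambiguisability and determinisability of min-plus weighted automata (WFAs) were recently proved decidable for integer weights. We determine all the finitely generated ordered abelian groups of weights for which this remains true. Both problems are decidable if the group is a lexicographic power of $\bbZ$, and both are undecidable for every other group.

The negative side includes $\bbZ[\sqrt2]$, and it transfers to the Viterbi semiring with rational probabilities. It holds for automata of a fixed width whose gaps are bounded, and for every target class between the deterministic and the polynomially ambiguous automata. The proof builds an automaton that simulates a copy of itself at ever smaller scales. A single construction works over $\bbZ+\alpha\bbZ$ for all irrational $\alpha$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A min-plus Weighted Finite Automaton (WFA) adds up weights along each run, and assigns to a word the least weight of an accepting run. Nondeterminism adds expressive power to this model, and it also makes equivalence undecidable~\cite{Krob}. It is therefore useful to know when the nondeterminism of a given WFA can be removed or restricted. \emph{Determinisability} asks whether there is an equivalent deterministic WFA. \emph{Unambiguisability} asks whether there is an equivalent WFA with at most one accepting run on each word.

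Following Mohri's work on determinisation~\cite{Mohri}, both problems were solved for finitely ambiguous inputs by Klimann, Lombardy, Mairesse and Prieur~\cite{KLMP}, and for polynomially ambiguous inputs by Kirsten and Lombardy~\cite{KL}. For unrestricted WFAs with integer weights, Almagor, Arbel and Sheinvald proved that determinisability is decidable~\cite{AASdet}, and later bounded its complexity~\cite{AAScomp}. In~\cite{AASunamb}, which is the starting point of this paper, they proved that unambiguisability is decidable as well. They characterise it by a bound on certain \emph{gaps} between runs, and use this to reduce it to determinisability.

Integer weights cover rational ones, by scaling, but they do not cover some other standard choices. If transitions carry rational probabilities and we ask for the most likely run, then we have a min-plus automaton with weights such as $\log2$ and $\log 3$, which are not commensurable. If several costs are optimised in order of priority, then the weights lie in $\bbZ^d$ with the lexicographic order, denoted $\bbZ^d_\lex$. Indeed, both~\cite{Mohri} and~\cite{KLMP} work with real weights, and the latter raises the general determinisability problem in that setting.

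The min-plus semantics makes sense over any ordered abelian group, and each WFA uses only a finitely generated subgroup. We find exactly those groups to which the theorem of~\cite{AASunamb} extends.

\begin{theorem}
\label{thm:dichotomy}
Let $G$ be a finitely generated ordered abelian group. If $G$ is order-isomorphic to some $\bbZ^d_\lex$, then unambiguisability and determinisability of WFAs over $G$ are decidable. Otherwise, both are undecidable.
\end{theorem}

The case $d=1$ is the result of~\cite{AASdet,AASunamb}, and we use it to treat larger $d$. Most of our work concerns the negative side. There the group is fixed, and the weights in the input are integer vectors. In a group such as $\bbZ[\sqrt2]$ one can easily compare weights and test them for commensurability, so the difficulty does not come from the representation of real numbers. We prove the following stronger statement.

\begin{theorem}
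\label{thm:main}
There are a constant $k$ and an algorithm that, given a Turing machine $M$, outputs a WFA $\cA_M$ of width at most $k$, whose weights are expressions $p+q\alpha$ with $p,q\in\bbZ$, such that the following holds for every irrational $\alpha\in(0,1)$.
\begin{enumerate}
\item If $M$ halts, then $\cA_M$ is equivalent to a deterministic WFA over $\bbZ+\alpha\bbZ$.
\item If $M$ does not halt, then $\cA_M$ is not equivalent to a polynomially ambiguous WFA over any ordered abelian group that contains $\bbZ+\alpha\bbZ$.
\end{enumerate}
\end{theorem}

All the gaps of $\cA_M$ are bounded. Over $\bbZ$ this would leave finitely many possible gaps, whereas over a dense group a bounded interval has room for infinitely many scales. Our automaton uses each scale as a memory, in which it stores the state of a similar automaton that works at the next scale. The hierarchy ends if and only if $M$ halts.

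\paragraph*{Related Techniques}
The overall plan is borrowed from the fixed-point tilings of Durand, Romashchenko and Shen~\cite{DRS}: a self-simulation with a growing zoom factor, in which each level runs $M$ for a bounded time. As in Hooper's immortality theorem~\cite{Hooper}, the simulation has to cope with arbitrary starting states. Checking a claimed number by two runs of opposite weights is a standard device, see~\cite{ABK}. The role of commensurability in the finiteness of projective tropical semigroups was noted by Gaubert~\cite{Gaubert}, and our forgetful walks are matrix products of rank one, as in Mairesse's memory loss property~\cite{Mairesse}. The main new ingredient is a min-plus memory that carries all the finer scales unharmed when it is read correctly, and erases all of them after one incorrect read.

\paragraph*{Paper Organisation and Contributions}
Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:lex} proves decidability for lexicographic weights. Section~\ref{sec:walks} introduces the min-plus system that underlies our reduction, together with its memory. Section~\ref{sec:self} makes this system simulate itself. In Section~\ref{sec:undec} we derive Theorems~\ref{thm:dichotomy} and~\ref{thm:main} and their consequences. Open problems are listed in Section~\ref{sec:discussion}. Three lemmas are proved in the appendices.

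\section{Preliminaries}
\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$ and $t_+=\max(t,0)$. Operations between a vector and a number are applied to every entry. An \emph{ordered abelian group} has a total order that is invariant under addition. If it is finitely generated then it is free, and we represent its elements by their coordinates in a fixed basis. The Turing machines $M$ are deterministic, have one binary tape, and start on the blank tape.

\paragraph*{Weighted Automata}
A WFA over an ordered abelian group $G$ is a tuple $\cA=\tup{Q,\Sigma,Q_0,\Delta,F}$. Here $Q$ is a finite set of states, $\Sigma$ is a finite alphabet, and $Q_0,F\subseteq Q$ are the initial and accepting states. The set $\Delta\subseteq Q\times\Sigma\times G\times Q$ has at most one transition for each source, letter and target. A run is \emph{accepting} if it leads from $Q_0$ to $F$, and its weight is the sum of the weights of its transitions. The value $\cA(w)$ is the least weight of an accepting run on $w$, or $\infty$ if there is none. Two WFAs are \emph{equivalent} if they give each word the same value.

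\paragraph*{Measures of Nondeterminism}
A WFA is \emph{deterministic} if it has one initial state and at most one transition for each source and letter. It is \emph{unambiguous} if no word has two accepting runs, and \emph{polynomially ambiguous} if the number of accepting runs is bounded by a polynomial in the length of the word. Its \emph{width} is the largest number of states reachable from $Q_0$ by a single word. Width corresponds to the number of registers of a Cost Register Automaton (CRA) with linear updates~\cite{AASunamb}.

\begin{problem}[Unambiguisability over $G$]
Is a given WFA over $G$ equivalent to an unambiguous WFA over $G$?
\end{problem}

\begin{problem}[Determinisability over $G$]
Is a given WFA over $G$ equivalent to a deterministic WFA over $G$?
\end{problem}

\begin{theorem}[\cite{AASdet,AASunamb}]
\label{thm:integers}
Both problems are decidable over $\bbZ$.
\end{theorem}

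\section{Decidability for Lexicographic Weights}
\label{sec:lex}

The idea is to remove one component at a time. Once the leading component is unambiguisable, a finite automaton can recognise the runs that minimise it. The restriction to runs of weight zero that we use for this is classical, see~\cite{LM}.

\begin{proposition}
\label{prop:lex}
Unambiguisability and determinisability are decidable over $\bbZ^d_\lex$.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=0$ the subset construction shows that the answer is always positive. For $d\ge1$, write $\cA(w)=(f_1(w),f_2(w))\in\bbZ\times\bbZ^{d-1}_\lex$ for accepted words $w$. The function $\cA$ has an unambiguous WFA if and only if both $f_1$ and $f_2$ have one: project the weights in one direction, and take a product in the other. The same holds for deterministic WFAs.

Keeping the first component of each weight gives a WFA $\cA_1$ for $f_1$. We apply Theorem~\ref{thm:integers} to it, and stop if the answer is negative. Otherwise $f_1$ has an unambiguous WFA, and it suffices to compute some WFA for $f_2$.

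Let $\cU$ be an unambiguous WFA over $\bbZ$ that accepts the same words as $\cA$. Take the product of $\cA_1$ and $\cU$, weighted by the difference of their weights, and delete the states that lie on no accepting run. A shortest-path computation tests whether all accepting runs of the product are non-negative. Suppose that they are. Then the least weight $\pi(q)$ of a run from an initial state to $q$ exists, with $\pi\le0$ on initial states and $\pi\ge0$ on accepting states. A transition from $p$ to $q$ of weight $t$ has \emph{slack} $\pi(p)+t-\pi(q)\ge0$. An accepting run has weight zero exactly when $\pi$ vanishes at both its ends and all its slacks vanish. These runs are thus the accepting runs of a computable subautomaton, and $\cU$ is equivalent to $\cA_1$ if and only if this subautomaton accepts every word that $\cA$ accepts.

We can therefore find a $\cU$ equivalent to $\cA_1$ by enumeration. The accepting runs of its subautomaton correspond to the accepting runs of $\cA$ whose first component is minimal. Weighting them by the remaining components gives a WFA for $f_2$.
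\end{proof}

\section{Walks and Forgetfulness}
\label{sec:walks}

We now prepare the undecidability proof. It is convenient to work directly with the gaps of the automaton, which we define only in Section~\ref{sec:undec}.

Let $m\ge3$ be a constant, to be fixed in Lemma~\ref{lem:fixed}. The set of \emph{coordinates} is $I=\{0,1\}\times[m]$. It consists of two \emph{banks} $I_\kappa=\{\kappa\}\times[m]$. For a real \emph{threshold} $c\ge0$, the set of \emph{configurations} is
\[
\Omega_c=\{(x_i^+,x_i^-)_{i\in I}\mid x_i^+\ge0,\ x_i^-\ge0,\ x_i^++x_i^-\le c\}.
\]
A \emph{step} is a pair $(i,g)\in I\times\bbR$. It acts on $x\in\Omega_c$ as follows. Add $g$ to $x_i^+$ and $-g$ to $x_i^-$, obtaining a vector $\tilde x$. The \emph{overflow} of the step is $e=(\max\tilde x-c)_+$, and the new configuration is $(\tilde x-e)_+$. This is again in $\Omega_c$: all its entries are at most $c$, and if both entries of a coordinate are positive then their sum has not increased.

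A \emph{walk} is a finite sequence of steps. Its \emph{displacement} in coordinate $i$ is the sum of its steps in that coordinate, and its \emph{positions} are the displacements of its prefixes. Its \emph{span} is the largest difference between two positions in the same coordinate.

\begin{definition}[Forgetful Walk]
A walk is \emph{$c$-forgetful} if it acts on $\Omega_c$ as a constant map.
\end{definition}

We use four simple facts.
\begin{description}
\item[(F1)] A walk with a $c$-forgetful infix is $c$-forgetful.
\item[(F2)] A step $(i,0)$ acts as the identity, and $(i,g)(i,g')$ acts as $(i,g+g')$ if $g$ and $g'$ have the same sign. We freely delete, merge and split steps in this way.
\item[(F3)] Negating all the steps of a walk preserves forgetfulness, as it only exchanges the roles of $x^+$ and $x^-$.
\item[(F4)] A step with $|g|\ge2c$ is $c$-forgetful. Its overflow is at least $c$, so one specified entry becomes $c$ and all others become $0$.
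\end{description}

\subsection{Lowering the Threshold}

If a coordinate keeps swinging by $E$ to both sides, then only $c-2E$ of the threshold is left for its other movements. We use this to simulate a small threshold with a large one.

A \emph{swing} of amplitude $E\ne0$ on coordinate $i$ is the walk
\[
(i,E)\,(i,-2E)\,(i,2E)\,(i,-2E)\,(i,E).
\]
For $X\subseteq I$, the \emph{sweep} $S_X(E)$ consists of two identical passes, each of which swings every coordinate of $X$ once, in a fixed order.

\begin{definition}[Padding]
An \emph{$E$-padding} of a non-empty walk is obtained by replacing each step $(i,g)$ by
\[
S_I(E)\,(i,f)\,(i,g-f)\,S_I(E),
\]
where $|f|\le|E|$ and $f$ may vary from step to step.
\end{definition}

\begin{lemma}
\label{lem:padding}
Let $w'$ be an $E$-padding of $w$.
\begin{enumerate}
\item If $w'$ is not $c$-forgetful, then $c\ge2|E|$ and $w$ is not $(c-2|E|)$-forgetful.
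\item The two walks have the same displacements, and $\spn(w')\le\spn(w)+2|E|$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{apx:sweeps}.

\subsection{A Memory That Checks Itself}

We can also sweep one bank at a time, and meanwhile keep data in the positions of the other bank. Fix an integer $L\ge20m$ and a real $\theta>0$, and put
\[
U_0=L\theta,\qquad U_1=L^5\theta,\qquad E=L^9\theta .
\]
A \emph{block} is a number in $\{0,\ldots,L-1\}$.

\begin{definition}[Memory Walk]
\label{def:memory}
Let $z,z'$ be vectors of $m$ blocks. A \emph{round} on bank $\kappa$ that \emph{reads} $z$ and \emph{writes} $z'$ is a walk
\[
\tau\ S_{I_\kappa}(E)\ (i,g)\ S_{I_\kappa}(E).
\]
The step $(i,g)$ is the \emph{payload}, and it must satisfy $i\in I_\kappa$ and $|g|\le\theta$. The \emph{transfer} $\tau$ consists of the following $2m$ steps, in any order:
\[
\bigl((\kappa,j),\,-z_j(L^2+j)U_\kappa\bigr)
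\quad\text{and}\quad
\bigl((1-\kappa,j),\,z'_j(L^2+j)U_{1-\kappa}\bigr)
\qquad(j\in[m]).
\]
A \emph{memory walk} is a sequence of rounds on alternating banks. A round other than the first is \emph{faulty} if it does not read the vector written by the previous round.
\end{definition}

Intuitively, a correct read brings a bank back to where it was before the write, so the sweeps see only the payloads. An incorrect read leaves the bank displaced, and the next sweep overflows. We need this overflow to erase the entire configuration. The factors $L^2+j$ prevent a tie between errors in the same bank, and the different units $U_0,U_1$ prevent an error in one bank from compensating for an error in the other.

\begin{lemma}
\label{lem:memory}
Let $w$ be a memory walk with $K$ rounds.
\begin{enumerate}
\item Suppose that $K\ge9$, that $c\le2E+\theta$, and that $w$ is not $c$-forgetful. Then $c\ge2E$, none of the rounds $6,\ldots,K-2$ is faulty, and the payloads of rounds $6,\ldots,K-3$ form a walk that is not $(c-2E)$-forgetful.
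\item Suppose that no round is faulty, and let $p$ be the walk formed by the payloads. Then $\spn(w)\le\spn(p)+2E$. Every non-zero displacement of $p$ is a displacement of an infix of $w$ that begins and ends with a payload.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{apx:memory}. Note that the payloads use the same coordinates as the memory. This lets us iterate the simulation without adding coordinates.

\section{A Self-Simulating Control}
\label{sec:self}

An \emph{instruction} is a pair in $I\times\{0,\fu,-\fu,\fv,-\fv\}$, where $\fu,\fv$ are formal symbols. A \emph{control} is a finite directed graph whose edges are labelled by instructions. It has no distinguished initial vertex. Once real values $u,v$ are assigned to $\fu,\fv$, each path \emph{spells} a walk.

\begin{definition}[Mortal Control]
A control is \emph{mortal at $(u,v,c)$} if all its sufficiently long paths spell $c$-forgetful walks.
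\end{definition}

We construct controls $C_\ell$ and $H_\ell$ for every large \emph{level} $\ell$. The control $H_\ell$ imitates $C_{\ell+1}$, with the step sizes $(u,v)$ replaced by $(\gamma,u)$, where $\gamma$ is meant to be a very small integer combination of $u$ and $v$. The control $C_\ell$ imitates $H_\ell$ while keeping the current edge of $H_\ell$ in the memory. Thus $C_\ell$ needs only a program that recognises the edges of $H_\ell$, and it can be smaller than $H_\ell$. This is what makes the hierarchy finitely describable.

\subsection{The Construction}

At level $\ell$ we assume $\ell\ge24$ and $2^\ell\ge20m$, and we put
\[
L=2^\ell,\qquad P_\ell=4L^{21}+2L^{12},\qquad N=8P_{\ell+1},\qquad \theta=4L^{12}v .
\]
We use four amplitudes:
\[
E_1=P_\ell u,\quad E_2=L^9\theta=4L^{21}v,\quad E_3=L^{12}v,\quad E_4=L^{12}v-(P_\ell+P_{\ell+1})u .
\]
The first ensures that payloads are small, the second belongs to the memory, and the third makes room for forming $\gamma$. The fourth lowers the threshold to that of the next level, by the identity
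\begin{equation}
\label{eq:sum}
E_1+E_2+E_3+E_4=P_\ell v-P_{\ell+1}u .
\end{equation}
A step whose size is an integer multiple of $u$ or of $v$ is spelled by repeating one instruction. In particular, the graphs below do not depend on the values of $u$ and $v$.

For now, the construction depends on $M$ and on an arbitrary deterministic Turing machine $T$ with a read-only binary input tape and a binary work tape. We take $m=2r+1$, and code an edge by $m$ blocks of $\ell$ bits: $r$ for its source, one for its instruction, and $r$ for its target.

\paragraph*{The Queue Program}
Consider a queue $z$ of $m$ blocks. An \emph{operation} removes the first block and appends a block. It is a \emph{rotation} if the two blocks are equal. Operations are assigned to the two banks alternately, and each of them emits an instruction on its bank. This is a zero instruction unless stated otherwise. The program repeats the following \emph{cycle}.
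\begin{description}
\item[Test.] Simulate $L$ steps of $T$ on the input $\tup{T,M,1^\ell}z$, from its initial configuration, letting $T$ idle after it halts. Before each step perform $m$ rotations, noting the middle block of $z$ and the bit under the input head. The program is stuck if a configuration of $T$ does not fit in $\ell$ bits, or if $T$ has not accepted by the end.
\item[Advance.] Perform $r+1$ operations that append arbitrary blocks. Emit the instruction coded by the noted middle block at whichever of the first two operations is on the right bank. The program is stuck if this block codes no instruction.
\end{description}
The advance moves the target of the stored edge to the place of the source. Hence, when the program runs on an actual queue, its successive cycles follow an arbitrary path of edges that pass the test, and emit their instructions.

We view the program as a finite graph whose vertices do not include the queue. A vertex consists of the position in the cycle, the bank, the configuration of $T$, and the noted bit and block. An edge is an operation, labelled by the removed block, the appended block and the emitted instruction.

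\paragraph*{The Controls $B_\ell$ and $C_\ell$}
To obtain $B_\ell$, replace each operation that removes $z_1$ and appends $y$ by an acyclic gadget. Its paths spell the rounds that read $(z_1,\ldots,z_m)$ and write $(z_2,\ldots,z_m,y)$, for all choices of $z_2,\ldots,z_m$, with the emitted instruction as payload. The gadget guesses these blocks one at a time, and forgets each after spelling its two transfer steps.

To obtain $C_\ell$, replace each edge of $B_\ell$ by a path that spells the $E_1$-padding of its step, with $f=0$.

\paragraph*{The Control $H_\ell$}
If $M$ halts within $\log_2\ell$ steps, then $H_\ell$ is empty. Otherwise it is a disjoint union of \emph{parts}, one for each triple of integers $s\in\{1,-1\}$, $0\le a<N$ and $1\le b\le L^{12}$. Associate with this triple the set
\[
\Gamma=\{s(bv-nu)\mid n\ge0,\ n\equiv a \pmod N\}.
\]
The part is a copy of $C_{\ell+1}$ in which instructions are reinterpreted. The instruction $(i,0)$ stands for a zero step, $(i,\pm\fv)$ stands for $(i,\pm u)$, and $(i,\pm\fu)$ stands for $(i,\pm g)$ with any $g\in\Gamma$.

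Each edge is then replaced by a gadget that spells an $E_3$-padding of an $E_4$-padding of its step. In the $E_4$-padding we take $f=0$, and split each step $\pm2E_4$ in half. Every resulting step has a size $b'v+n'u$ with integers $b',n'$ and $|b'|\le L^{12}$. In the $E_3$-padding of such a step we take $f=b'v$. Now all steps are integer multiples of $u$ or of $v$, so they can be spelled. The gadget is a simple path, except that for $(i,\pm\fu)$ a \emph{loop} of $N$ equally labelled edges is attached to it, to allow every $n\equiv a\pmod N$.

The loops are needed because $v/u$ can be arbitrarily large in terms of $\ell$. They let us avoid any Diophantine assumption on $\alpha$.

\paragraph*{The Fixed Point}
It remains to choose $m$ and $T$ so that the test at level $\ell$ recognises $H_\ell$.

\begin{lemma}
\label{lem:fixed}
There are $m=2r+1$, a machine $T$ and a constant $\ell_*$ such that the following holds for all $M$ and all $\ell\ge\ell_*+|M|$. The vertices of $H_\ell$ have names of $r\ell$ bits, and a queue $z$ passes the test at level $\ell$ if and only if it codes an edge of $H_\ell$.
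\end{lemma}

\begin{proof}
First let $m$ and $T$ be arbitrary. A part of $H_\ell$ is obtained from the queue program of level $\ell+1$ by three successive replacements of edges by gadgets. Name an inner vertex of a gadget by the edge it replaces, the index of the step being spelled, a counter for the repetitions within that step, and the guessed block, if any. Together with $(s,a,b)$ and tags for the kinds of vertices, this names every vertex of $H_\ell$ by a bounded number of integers of size $L^{O(1)}$. Since $m\le L$ and configurations of $T$ are limited to $\ell+1$ bits, both bounds are independent of $m$, $T$ and $M$. So there is an absolute constant $r\ge1$ for which $r\ell$ bits suffice. Fix $m=2r+1$. The $10m$ instructions fit in one block.

Now consider the following decision problem. Given $\tup{T',M,1^\ell}z$, does $z$ code an edge of the control $H_\ell$ built with $T'$ in the role of $T$? This problem is in deterministic logarithmic space. Indeed, $M$ can be simulated for $\log_2\ell$ steps in that space. Unfolding the three replacements, the remaining condition is a fixed Boolean combination of three kinds of tests on the fields of $z$:
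\begin{itemize}
\item comparisons between fixed integer polynomials in these fields and $L$;
\item tests of a specified bit of a block or of $\tup{T',M,1^{\ell+1}}$;
\item tests that a given configuration of $T'$ is initial, is accepting, or is the successor of another given configuration on a given input bit.
\end{itemize}
Addition, multiplication and comparison of binary numbers are in logarithmic space. A successor is checked by scanning the two configurations and the table of $T'$. Note that we only check a single step of $T'$, and never run it.

Let $T$ be a fixed logarithmic-space machine for this problem, and use this $T$ in the construction. If $\ell\ge|M|$, then the input $\tup{T,M,1^\ell}z$ has length $O(\ell)$, so the configurations of $T$ on it have $O(\log\ell)$ bits. For $\ell_*$ large enough they fit in $\ell$ bits. As $T$ halts, it repeats no configuration, and so it halts within $L$ steps. The test therefore runs $T$ to completion.
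\end{proof}

From now on $m$ and $T$ are fixed as in the lemma, and $\ell_0=\ell_*+|M|$. The control $C_{\ell_0}$ is computable from $M$.

\subsection{$M$ Halts $\implies$ The Control is Mortal}

Call $(u,v,c)$ \emph{$\ell$-admissible} if $u,v$ are linearly independent over $\bbQ$ and $0\le c\le2P_\ell|v|$. We assume nothing about the signs or the ratio of $u$ and $v$, since a path may use a badly chosen triple $(s,a,b)$.

\begin{proposition}
\label{prop:halt}
If $M$ halts, then $C_{\ell_0}$ is mortal at every $\ell_0$-admissible triple.
\end{proposition}

\begin{proof}
Let $\ell\ge\ell_0$, and suppose that $C_\ell$ is not mortal at an $\ell$-admissible triple $(u,v,c)$. We show that $H_\ell$ is non-empty and that $C_{\ell+1}$ is not mortal at some $(\ell+1)$-admissible triple. This suffices, since $H_\ell$ is empty for all large $\ell$.

By (F3) we may assume $v>0$. Put $c_j=c-2(|E_1|+\cdots+|E_j|)$. All four amplitudes are non-zero, by independence. By (F1), a path that is not forgetful stays so when we cut off incomplete gadgets or cycles at its ends.

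\emph{From $C_\ell$ to $B_\ell$.} By Lemma~\ref{lem:padding}, we have $c_1\ge0$ and $B_\ell$ is not mortal at $(u,v,c_1)$. In particular $2P_\ell|u|\le c\le2P_\ell v$, so $|u|\le v\le\theta$.

\emph{From $B_\ell$ to $H_\ell$.} Sequences of complete gadgets of $B_\ell$ therefore spell memory walks. Since $c_1\le2P_\ell v=2E_2+\theta$, Lemma~\ref{lem:memory} applies. It gives $c_2\ge0$, and arbitrarily long stretches of non-faulty rounds whose payloads are not $c_2$-forgetful. Such a stretch is an execution of the program on an actual queue. Cycles have a fixed length, so these stretches contain arbitrarily many complete cycles. By Lemma~\ref{lem:fixed}, the payloads of the complete cycles are spelled, up to zero steps, by a path of $H_\ell$ with one edge per cycle. Thus $H_\ell$ is not mortal at $(u,v,c_2)$, and in particular it is non-empty.

\emph{From $H_\ell$ to $C_{\ell+1}$.} Some part of $H_\ell$ has arbitrarily long paths that are not $c_2$-forgetful. Fix this part and its set $\Gamma$. By (F2) and (F4), such a path makes fewer than $2c_2/|u|$ consecutive moves in a loop. So these paths cross arbitrarily many complete gadgets. Applying Lemma~\ref{lem:padding} twice, we get $c_4\ge0$, and arbitrarily long paths of $C_{\ell+1}$ whose reinterpreted walks are not $c_4$-forgetful. By~\eqref{eq:sum},
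\[
c_4\le2P_\ell v-2(P_\ell v-P_{\ell+1}u)\le2P_{\ell+1}|u| .
\]
By (F4), each $g\in\Gamma$ used in these walks satisfies $|g|<2c_4\le N|u|/2$. Distinct elements of $\Gamma$ differ by at least $N|u|$, so at most one element satisfies this bound. Let $\gamma$ be that element, or any element of $\Gamma$ if there is none. The walks are then exactly those spelled with $\fu=\gamma$ and $\fv=u$. Hence $C_{\ell+1}$ is not mortal at $(\gamma,u,c_4)$. As $b\ge1$, the numbers $\gamma,u$ are independent, and this triple is $(\ell+1)$-admissible.
\end{proof}

\subsection{$M$ Does Not Halt $\implies$ Infinitely Many Configurations}

Call $(u,v)$ \emph{$\ell$-good} if $u,v$ are linearly independent over $\bbQ$ and $0<u\le2^{-10\ell}v$.

\begin{proposition}
\label{prop:nonhalt}
Suppose that $M$ does not halt. Let $(u,v)$ be $\ell_0$-good and let $c=2P_{\ell_0}v$. Then the paths of $C_{\ell_0}$ lead from $0\in\Omega_c$ to infinitely many configurations.
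\end{proposition}

\begin{proof}
For $\ell\ge\ell_0$ and an $\ell$-good pair $(u,v)$, let $D_\ell(u,v)$ be the set of non-zero displacements of the walks of span at most $2P_\ell v$ spelled by $C_\ell$. A single edge of an $E_1$-sweep shows that $u\in D_\ell(u,v)$.

By Dirichlet's approximation theorem, there are integers $1\le b\le L^{12}$ and $n$ with $|bv-nu|<u/L^{12}$. Necessarily $n\ge0$. Put $\gamma=|bv-nu|$. Then $(\gamma,u)$ is $(\ell+1)$-good, and $\gamma$ lies in the set $\Gamma$ of some part of $H_\ell$. We claim that
\begin{equation}
\label{eq:lift}
D_{\ell+1}(\gamma,u)\subseteq D_\ell(u,v).
\end{equation}
Take a path of $C_{\ell+1}$ that witnesses a displacement on the left. Follow it in this part of $H_\ell$, always choosing $g=\gamma$. Follow the resulting path with the queue program, which gives a path of $B_\ell$ without faulty rounds. Pass to the infix provided by Lemma~\ref{lem:memory}(2), and follow that infix in $C_\ell$. By Lemmas~\ref{lem:padding}(2) and~\ref{lem:memory}(2), the displacement is preserved and the span grows by at most $2\sum_j|E_j|$. Since $P_\ell+P_{\ell+1}<2^{24}L^{21}\le L^{22}$ and $u\le L^{-10}v$, all four amplitudes are positive. By~\eqref{eq:sum}, the final span is at most $2P_{\ell+1}u+2\sum_jE_j=2P_\ell v$. This proves~\eqref{eq:lift}.

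Iterating~\eqref{eq:lift}, we find a strictly decreasing sequence of positive numbers in $D_{\ell_0}(u,v)$, so this set is infinite.

Now start a walk of span at most $c$ from the zero configuration. By induction on its length, it never overflows, $x_i^+$ is the current position in coordinate $i$ minus the least position so far, and $x_i^-$ is the greatest position so far minus the current one. If the same configuration occurs twice, then $x_i^++x_i^-$ is unchanged, so both extremes are unchanged, and so is the position. Suppose that only $n_0$ configurations were reachable. Erasing the infixes between repeated configurations would express each element of $D_{\ell_0}(u,v)$ as a sum of fewer than $n_0$ terms from $\{0,\pm u,\pm v\}$. This is impossible for an infinite set.
\end{proof}

\section{Undecidability for All Other Groups}
\label{sec:undec}

\subsection{From Controls to Automata}

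Put $u=\alpha$, $v=2^{10\ell_0}$ and $c=2P_{\ell_0}v$. For every irrational $\alpha\in(0,1)$, the pair $(u,v)$ is $\ell_0$-good and the triple $(u,v,c)$ is $\ell_0$-admissible. For a path $w$ of $C_{\ell_0}$, let $x(w)\in\Omega_c$ be the configuration it reaches from $0$, and let $e(w)$ be its total overflow.

Let $J=(I\times\{+,-\})\cup\{*\}$, and extend configurations by $x_*=0$. We maintain the \emph{registers} $R_\iota=-e(w)-x_\iota(w)$ for $\iota\in J$. For a step $(i,g)$, put $\delta_{(i,+)}=-g$, $\delta_{(i,-)}=g$, and $\delta_\iota=0$ otherwise. The definition of a step translates into the min-plus linear update
\begin{equation}
\label{eq:update}
R'_\iota=\min\Bigl\{R_\iota+\delta_\iota,\ R_*,\ c+\min_{\eta\in J}(R_\eta+\delta_\eta)\Bigr\}.
\end{equation}
Indeed, the minimum of the last two terms is $R_*$ minus the overflow.

The alphabet of $\cA_M$ consists of the edges of $C_{\ell_0}$ and a \emph{marker} $\#_\iota$ for each $\iota\in J$. An edge updates the registers by~\eqref{eq:update}, and $\#_\iota$ copies $R_\iota$ to all registers. A \emph{segment} is a non-empty path followed by a marker. Sequences of segments are recognised by a partial deterministic automaton whose states are the vertices of $C_{\ell_0}$ and one more state $q_0$, which is initial and accepting.

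The states of $\cA_M$ are the pairs $(q,\iota)$ of a state of this automaton and an index in $J$. When a letter leads from $q$ to $q'$, the transition from $(q,\eta)$ to $(q',\iota)$ carries the coefficient of $R_\eta$ in $R'_\iota$. For an edge, this is $\delta_\eta$ if $\eta\in\{\iota,*\}$ and $c+\delta_\eta$ otherwise. The marker $\#_\eta$ has transitions only from states with index $\eta$, all of weight $0$. All states $(q_0,\iota)$ are initial, and $(q_0,*)$ is accepting.

This WFA has width at most $4m+1$, and its description does not depend on the value of $\alpha$. It accepts exactly the sequences of segments. The value of such a sequence is the sum of the values of its segments, and
\begin{equation}
\label{eq:value}
\cA_M(w\#_\iota)=-e(w)-x_\iota(w).
\end{equation}
Thus the markers make the configuration visible in the function. This gives the following lemma, which we prove in Appendix~\ref{apx:pumping}.

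\begin{lemma}
\label{lem:pumping}
If $\cA_M$ is equivalent to a polynomially ambiguous WFA over an ordered abelian group containing $\bbZ+\alpha\bbZ$, then $x(w)$ takes finitely many values.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M$ halts. By Proposition~\ref{prop:halt}, the configuration $x(w)$ depends only on a bounded suffix of $w$, so it takes finitely many values. A deterministic WFA can keep it in its state, together with the current vertex. On an edge it pays minus the overflow. On $\#_\iota$ it pays $-x_\iota$ and returns to its initial state. These weights lie in $\bbZ+\alpha\bbZ$, and by~\eqref{eq:value} this WFA is equivalent to $\cA_M$.

If $M$ does not halt, the claim follows from Proposition~\ref{prop:nonhalt} and Lemma~\ref{lem:pumping}.
\end{proof}

\subsection{The Dichotomy and Its Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
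We claim that $G$ is either isomorphic to some $\bbZ^d_\lex$, or contains an ordered copy of $\bbZ+\alpha\bbZ$ for an irrational $\alpha\in(0,1)$. We use induction on the rank, the case $G=0$ being clear. Let $G'$ consist of the elements all of whose multiples are smaller than the largest absolute value of a generator. It is a proper convex subgroup, and $G/G'$ is Archimedean. By H\"older's theorem, every Archimedean ordered group embeds in $(\bbR,+,\le)$. Thus $G/G'$ is a finitely generated subgroup of $\bbR$. It is free, so $G$ is the lexicographic product of $G/G'$ and $G'$. If $G/G'$ is cyclic, apply the induction hypothesis to $G'$. Otherwise it has two independent positive elements, and they generate the required copy after rescaling.

In the first case of the claim we use Proposition~\ref{prop:lex}. In the second, Theorem~\ref{thm:main} reduces the halting problem to both problems over $G$.
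\end{proof}

The same reduction applies to many other target classes. In particular, for these groups it settles the questions about relaxed ambiguity that~\cite{AASunamb} poses over $\bbZ$.

\begin{corollary}
Let $G$ be a finitely generated ordered abelian group that is not a lexicographic power of $\bbZ$. Consider any class of polynomially ambiguous WFAs over $G$ that contains the deterministic ones. It is undecidable whether a WFA of width at most $k$ is equivalent to a member of this class. Examples are the $2$-ambiguous, finitely ambiguous and polynomially ambiguous WFAs, and the WFAs of width one (that is, CRAs with one register).
\end{corollary}

\begin{corollary}
Unambiguisability and determinisability are undecidable for weighted automata over the Viterbi semiring $(\bbQ\cap[0,1],\max,\times)$.
\end{corollary}

\begin{proof}
Take $\alpha=\log_2(3/2)$. Adding a constant to all transitions affects neither problem. Adding the integer $c+v$ makes all weights non-negative, both in $\cA_M$ and in the deterministic WFA constructed when $M$ halts. The map $t\mapsto2^{-t}$ sends these weights to rationals in $(0,1]$, and turns $(\min,+)$ into $(\max,\times)$. Conversely, taking negated logarithms turns an unambiguous Viterbi automaton into an unambiguous WFA over $\bbR$. Now apply Theorem~\ref{thm:main}.
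\end{proof}

\begin{remark}[On gaps]
After any word, the least weights of the reachable states of $\cA_M$ differ by at most $c$. So $\cA_M$ has bounded gaps in both senses of~\cite{AASunamb}, with a known bound, whether or not $M$ halts. In particular, it is determinisable whenever a rational number in $(0,1)$ is substituted for $\alpha$.
\end{remark}

\section{Discussion and Future Research}
\label{sec:discussion}

The decidability of unambiguisability survives any number of integer costs ranked by priority. It fails as soon as two weights have comparable sizes and are not commensurable, whatever their ratio is.

We have not computed or optimised the width $k$, and it would be interesting to know the least width that gives undecidability over a fixed group such as $\bbZ[\sqrt2]$. Our proof also separates two properties that coincide over $\bbZ$, namely that the gaps are bounded and that they take finitely many values. It says nothing about deciding the first one over dense groups. That question is relevant when a bounded additive error in the values is acceptable.

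\appendix

\section{Sweeps and the Proof of Lemma~\ref{lem:padding}}
\label{apx:sweeps}

If a walk has total overflow $e$, then each entry $t$ of a coordinate that it does not touch becomes $(t-e)_+$. It therefore suffices to describe a sweep by its overflow and its effect on the swept coordinates.

\begin{lemma}
\label{lem:sweep}
Let $E>0$ and $|X|\ge2$. Apply $S_X(E)$ to $x\in\Omega_c$, and let $e$ be the total overflow. Write $x_X$ for the entries of the coordinates in $X$, and put
\[
\varphi=\min(E,c-E),\qquad d=|c-2E|,\qquad \varepsilon=(\max x_X-\varphi)_+ .
\]
\begin{enumerate}
\item If $c\ge2E$, then $e=(\varepsilon-d)_+$, and $x_X$ becomes $\max(x_X-e,\varphi)$.
\item If $3E/2<c<2E$, then $\max(\varepsilon,6|X|d)\le e\le\varepsilon+6|X|d$, and $x_X$ becomes a vector that does not depend on $x$, with entries in $[\varphi-3|X|d,\ \varphi+d]$.
\item If $c\le3E/2$, then the sweep is $c$-forgetful.
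\end{enumerate}
\end{lemma}

\begin{proof}
Consider one swing, on a coordinate with entries $(a,b)$. Its first step has overflow $e_1=(a+E-c)_+$. If $e_1>0$ then $b\le c-a<E$. So in every case the entries become $(a+E-e_1,(b-E)_+)$, and the second step has overflow $e_2=((b-E)_++2E-c)_+$.

Suppose that $c\ge2E$. Then $e_2=(b+E-c)_+$, and at most one of $e_1,e_2$ is positive. Their sum is $e'=(\max(a,b)-(c-E))_+$. After two steps the entries are $(a',b'+2E)$, where $a'=(a-E-e')_+$ and $b'=(b-E-e')_+$. Since $a'+b'+2E\le c$, the other three steps do not overflow, and they end at
\[
(a'+E,\ b'+E)=\max\bigl((a,b)-e',\,E\bigr).
\]
By induction over the swings, the first pass has overflow $e=(\max x_X-(c-E))_+$. It leaves each entry $t$ of $x_X$ at a value between $t-e$ and $\max(t-e,E)\le c-E$. The second pass then has no overflow, and brings this value to $\max(t-e,E)$. As $\varphi=E$ and $\varphi+d=c-E$, this proves item~1.

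Suppose that $c<2E$. Then $e_2=(b-E)_++d$, and the entries after two steps are $(0,c)$. The third and fourth steps each have overflow $d$, and return to $(0,c)$. If $c\le3E/2$, then $3d\ge c$, so all other entries are now $0$. This proves item~3.

Otherwise, the fifth step does not overflow and ends at $(E,c-E)=(\varphi+d,\varphi)$. The overflow of the swing is $3d+\max(0,a-\varphi,b-\varphi-d)$. It lies between $\max(3d,\varepsilon')$ and $3d+\varepsilon'$, where $\varepsilon'=(\max(a,b)-\varphi)_+$. In the first pass, each coordinate has been lowered by the overflow accumulated before its swing. By induction, the first $j$ swings thus overflow by at most $\varepsilon+3jd$ in total. The whole pass overflows by at least $3|X|d$, and by at least $\varepsilon$, as we see by considering the coordinate of the largest entry. Between the two swings of a coordinate there is another swing, which lowers both its entries to at most $\varphi$. So every swing of the second pass has overflow exactly $3d$, and item~2 follows.
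\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:padding}]
By (F3) we may assume $E>0$. If $c<2E$, then $S_I(E)$ is forgetful by Lemma~\ref{lem:sweep}, and so is $w'$. Assume that $d=c-2E\ge0$. After a sweep the configuration has the form $E+y$ with $y\in\Omega_d$, and a further sweep does not change it.

Apply $(i,f)(i,g-f)S_I(E)$ to $E+y$. Let $\tilde y$ be obtained from $y$ by adding $\pm g$ to $y_i^\pm$, and let $e=(\max\tilde y-d)_+$. All entries of $E+y$ lie in $[E,c-E]$, so the first step causes no overflow and no truncation at $0$. The second step gives $(E+\tilde y-e_0)_+$, with an overflow $e_0\le e$. By Lemma~\ref{lem:sweep}(1), the sweep has overflow $e-e_0$ and ends at $E+(\tilde y-e)_+$. Thus $y$ evolves under $w$ with threshold $d$. If $w$ is $d$-forgetful, then $w'$ is $c$-forgetful, which proves item~1.

For item~2, sweeps have displacement zero, and in each coordinate every position of $w'$ is within $E$ of a position of $w$.
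\end{proof}

\section{Proof of Lemma~\ref{lem:memory}}
\label{apx:memory}

Put $\rho=L^8\theta$. A transfer step on bank $\kappa$ has size at most $L^3U_\kappa\le\rho\le E$.

We begin with item~2. Without faulty rounds, each read cancels the preceding write. Up to a constant that accounts for the first read, the position of $w$ in a coordinate is therefore the position of $p$ plus an offset. The offset comes either from a pending write or from a swing, never from both, so it lies in $[-E,E]$. This bounds the span. The offset of a coordinate is zero at each payload in that coordinate. So the infix from its first payload to its last has the same displacement in that coordinate as $p$.

We turn to item~1. By Lemma~\ref{lem:sweep}(3) we may assume $c>3E/2$. Let $\varphi$ and $d$ be as in that lemma. Then $\varphi>E/2\ge2\rho$ and $\varphi+d=c-\varphi$.

\subsection{The Effect of a Round}

Start $w$ from an arbitrary configuration, and let $O_n$ be the total overflow of round $n$. After a sweep, the entries of the swept bank are at most $c-\varphi$. Before its next sweep, each of its coordinates makes at most two steps, of size at most $\rho$. Hence, from round $3$ on, only sweeps overflow.

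Let $n\ge4$, and let $\kappa$ be the bank of round $n$. Suppose that round $n-1$ writes $z'$ and round $n$ reads $z$. The \emph{error vector} $\xi_n$ has the two entries $\pm(z'_j-z_j)(L^2+j)U_\kappa$ at coordinate $(\kappa,j)$. Let $\Delta_n$ be its largest entry. If the round is not faulty, then $\Delta_n=0$. The integers $t(L^2+j)$ with $1\le t<L$ and $j\in[m]$ are distinct, because $tj<L^2$. So for a faulty round,
\begin{equation}
\label{eq:error}
U_\kappa\le\Delta_n\le L^3U_\kappa,
\quad\text{and all other entries of $\xi_n$ are at most }\Delta_n-U_\kappa .
\end{equation}

Let $p_n$ be the vector of entries of bank $\kappa$ at the end of round $n-2$, and put
\[
q_n=p_n+\xi_n-O_{n-1}.
\]
Just before the first sweep of round $n$, the entries of the bank equal $q_n$, except for the effect of truncation at $0$. To see this effect, suppose that an entry $t$ receives $g$ from the write and $g'$ from the read. It becomes
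\[
\bigl(((t+g)_+-O_{n-1})_++g'\bigr)_+=\max(t+g+g'-O_{n-1},\ g',\ 0),
\]
and $g'\le\rho\le\varphi$. The conclusions of Lemma~\ref{lem:sweep}(1,2) depend only on $\max(x_X,\varphi)$. We may therefore apply them with $q_n$ in place of $x_X$.

Call a round \emph{resetting} if the entries of its bank at its end do not depend on the starting configuration of $w$. Call round $n$ \emph{quiet} if $\max q_n\le\varphi$ for every starting configuration. Since $p_n\le\varphi+d$,
\begin{equation}
\label{eq:quiet}
\text{round $n$ is quiet if $O_{n-1}\ge\Delta_n+d$ for every starting configuration.}
\end{equation}
In a quiet round, the first sweep has $\varepsilon=0$. So its overflow and its result on the bank are constant, and the same follows for the payload and the second sweep. The other bank is affected only by the transfer and by this constant overflow. Consequently,
\begin{equation}
\label{eq:forget}
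\text{if round $n-1$ is resetting and round $n\ge4$ is quiet, then $w$ is $c$-forgetful.}
\end{equation}
All the estimates below hold for every starting configuration.

\subsection{The Case $c<2E$ is Impossible}

By Lemma~\ref{lem:sweep}(2), every round is now resetting. For $n\ge4$, the first sweep of round $n$ has $\Delta_n-O_{n-1}-3md\le\varepsilon\le\Delta_n+d$, and the second has $\varepsilon\le d+\theta$. Thus
\[
\max(12md,\ \Delta_n-O_{n-1}-3md)\ \le\ O_n\ \le\ \Delta_n+\theta+(12m+2)d .
\]
Choose $n\in\{5,6\}$ on bank $1$. If round $n$ is not faulty, then it is quiet by~\eqref{eq:quiet}, as $O_{n-1}\ge d$.

Suppose that it is faulty. By~\eqref{eq:error}, we have $\Delta_{n-1},\Delta_{n+1}\le L^4\theta$ and $\Delta_n\ge L^5\theta$. If $d\ge L^4\theta$, then $O_n\ge2d\ge\Delta_{n+1}+d$. If $d<L^4\theta$, then $O_{n-1}\le(12m+4)L^4\theta$, and so
\[
O_n\ge(L-15m-4)L^4\theta\ge2L^4\theta\ge\Delta_{n+1}+d .
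\]
Either way, round $n+1$ is quiet. In all cases~\eqref{eq:forget} makes $w$ forgetful, contrary to our assumption.

\subsection{There Are No Faulty Rounds}

We now have $c\ge2E$, so $\varphi=E$ and $d\le\theta$, and the entries of $p_n$ lie in $[\varphi,\varphi+d]$. The second sweep of a round overflows by at most $\theta$. Lemma~\ref{lem:sweep}(1) gives, for $n\ge4$,
\begin{equation}
\label{eq:overflow}
\Delta_n-O_{n-1}-\theta\le O_n\le\Delta_n+\theta .
\end{equation}
Moreover, a faulty round $n$ is resetting if $\Delta_n-O_{n-1}\ge\theta$ for every starting configuration. Indeed, consider the entry at which $\xi_n$ is largest. There $q_n$ is at least $\varphi+d$, and by~\eqref{eq:error} it exceeds all other entries of $q_n$ by at least $U_\kappa-d\ge d$. The first sweep sets this entry to $\varphi+d$ and the other entries of the bank to $\varphi$. The rest of the round acts on these constant values.

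Suppose that round $n$ is faulty and on bank $1$, where $5\le n\le K-1$. By~\eqref{eq:error} and~\eqref{eq:overflow}, we have $O_{n-1}\le(L^4+1)\theta$ and $\Delta_n\ge L^5\theta$. So round $n$ is resetting, and
\[
O_n\ge(L^5-L^4-2)\theta\ge(L^4+1)\theta\ge\Delta_{n+1}+d .
\]
Then round $n+1$ is quiet, and~\eqref{eq:forget} gives a contradiction.

Suppose that round $n$ is faulty and on bank $0$, where $6\le n\le K-2$. By the previous case, $\Delta_{n-1}=\Delta_{n+1}=0$. Hence $O_{n-1}\le\theta$, while $\Delta_n\ge L\theta$. Again round $n$ is resetting, and $O_n\ge(L-2)\theta\ge d$ makes round $n+1$ quiet. This is the same contradiction.

\subsection{The Payloads Are Not Forgetful}

For $n\ge5$, define $y^n\in\Omega_d$ as follows. On the bank of round $n$, it consists of the entries at the end of that round, minus $E$. On the other bank it is $(p_{n+1}-E-O_n)_+$.

Suppose that round $n+1$ is not faulty. Then $q_{n+1}=p_{n+1}-O_n$. The first sweep has no overflow, and sets its bank to $E+y^n$ on that bank. Let $\tilde y$ be $y^n$ with the payload added, and let $e=(\max\tilde y-d)_+$. By Lemma~\ref{lem:sweep}(1), we get $O_{n+1}=e$ and $y^{n+1}=(\tilde y-e)_+$ on both banks. In other words, $y^{n+1}$ is the image of $y^n$ under the payload, with threshold $d$.

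If the payloads of rounds $6,\ldots,K-3$ formed a $d$-forgetful walk, then $y^{K-3}$ would be constant. Round $K-3$ would then be resetting. Since round $K-2$ is not faulty, its overflow and the final entries of its bank are functions of $y^{K-3}$. So the whole configuration after round $K-2$ would be constant, and $w$ would be $c$-forgetful. This completes the proof of Lemma~\ref{lem:memory}.\qed

\section{Proof of Lemma~\ref{lem:pumping}}
\label{apx:pumping}

We use a pumping argument in the style of~\cite{CMMR}. Let $\cP$ be a polynomially ambiguous WFA equivalent to $\cA_M$, with $n_0$ states, each of which lies on an accepting run. Between two states of the same strongly connected component there is at most one run on any given word. Otherwise some state would have two cycles on the same word, and the ambiguity would be exponential~\cite{WS}.

Each word induces a reachability relation on the states of $\cP$. By Ramsey's theorem, every sufficiently long path of $C_{\ell_0}$ can be written as $w_1y_1y_2y_3w_2$, where $y_1,y_2,y_3$ are non-empty and induce the same idempotent relation. Put $w^{(j)}=w_1y_1y_2^jy_3w_2$ for $j\ge0$. All these words induce the same relation. So $\cP$ accepts each of them when it is followed by a marker, and they are all paths. Fix a marker $\#$, and put $\sigma_j=w^{(j)}\#$ and $F_j=\cA_M(\sigma_j)$. We claim that
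\begin{equation}
\label{eq:affine}
F_{j+1}-F_j=F_j-F_{j-1}\qquad\text{for all }j\ge1 .
\end{equation}

Consider a minimal accepting run of $\cP$ on a concatenation of segments $\sigma_t$. Call a segment \emph{internal} if the run stays in one component while reading it. Fewer than $n_0$ segments are not internal. In an internal segment $\sigma_t$, let $p$ and $q$ be the states before $y_1$ and after $y_3$. By idempotence, there is a state $s$ with runs from $p$ to $s$ on $y_1$, from $s$ to $s$ on $y_2$, and from $s$ to $q$ on $y_3$. Fix such an $s$ for each pair $(p,q)$, and let $\lambda(p,q)$ be the weight of its cycle on $y_2$. By uniqueness, the given run passes through $s$ and takes this cycle $t$ times. We may change $t$ to any $t'\ge0$ and keep the rest of the run. Since the original run is minimal and values add up over segments,
\begin{equation}
\label{eq:slope}
F_{t'}\le F_t+(t'-t)\lambda(p,q).
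\end{equation}

Apply this to an internal segment of $\sigma_j^{n_0}$, with $t'=j\pm1$. We obtain $F_{j+1}-F_j\le F_j-F_{j-1}$. Suppose that the inequality is strict. For each of the $2^n$ sequences $(t_1,\ldots,t_n)\in\{j-1,j+1\}^n$, choose a minimal accepting run on $\sigma_{t_1}\cdots\sigma_{t_n}$, and change the exponent of every internal segment to $j$. By~\eqref{eq:slope}, an internal segment with original exponent $j-1$ has $\lambda(p,q)\ge F_j-F_{j-1}$. One with original exponent $j+1$ has $\lambda(p,q)\le F_{j+1}-F_j$. These two conditions exclude each other, so the modified word and run determine the original sequence. However, each modified word has fewer than $n_0$ exponents different from $j$. There are only polynomially many such words, and each has length $O(n)$ and hence polynomially many accepting runs. For large $n$ this is a contradiction, which proves~\eqref{eq:affine}.

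By~\eqref{eq:value}, we have
\[
x_\iota(w^{(j)})=\cA_M(w^{(j)}\#_*)-\cA_M(w^{(j)}\#_\iota).
\]
By~\eqref{eq:affine}, these numbers form an arithmetic progression in $j$. They are real numbers in $[0,c]$, so the progression is constant. Thus the shorter path $w^{(0)}$ reaches the same configuration as the original path $w^{(1)}$. Every reachable configuration is therefore reached by a path of bounded length, and there are finitely many of them.\qed

\end{document}
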